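\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jcappub}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\title{Higher derivative theories with constraints: how far the phase space must be reduced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We prove that a higher derivative theory of $n$ variables, of any order, degenerate or not, and with any number of auxiliary variables, can have a regular vacuum of minimal energy only if its phase space is reduced to dimension $2n$ or less. If $d>n$ degrees of freedom survive, the energy decreases in at least $d-n$ directions at every regular static solution, and this number is sharp. For $n=1$ the full nonlinear reduced Hamiltonian is again of Ostrogradski's form.}

\begin{document}
\maketitle
\flushbottom

\section{Introduction}

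Take a particle whose Lagrangian contains third derivatives,
\begin{equation}
L=\frac12\big(q^{(3)}-\lambda_1\big)^2+\frac12(\ddot q-\lambda_2)^2+\frac12\dot q^2-\frac12q^2 . \label{toy}
\end{equation}
With $\lambda_1$ and $\lambda_2$ frozen at zero this is a non-degenerate theory with a six dimensional phase space, and Ostrogradski's Hamiltonian \cite{Ostro,Woodard} is unbounded. If we let $\lambda_1$ vary, its equation of motion removes the first term. The phase space drops to four dimensions, but the Hamiltonian
\begin{equation}
H=P_1Q_2+\frac12P_2^2-\frac12Q_2^2+\frac12Q_1^2
\end{equation}
is still linear in $P_1$. Only when $\lambda_2$ is released as well do we reach a healthy oscillator. Was the failure at the intermediate stage due to a poor choice of constraint, or was it unavoidable?

Chen, Fasiello, Lim and Tolley \cite{CFLT} proved that auxiliary variables cannot stabilize a non-degenerate theory of one variable if they leave the dimension of its phase space unchanged. Their proof covers the case in which each auxiliary variable generates exactly one pair of second class constraints. It does not say how large a reduction is needed, and a reduction from six dimensions to four is mentioned there as a possible cure.

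Much has been learned since. Ghosts were found in equations of motion of odd order \cite{MS}. Degeneracy conditions which remove the extra modes were derived for Lagrangians with second derivatives \cite{LN,MNSYL,KR,CKR}, and then for third and arbitrary order by Motohashi, Suyama and Yamaguchi \cite{MSY3,MSYN}. They continue to guide the construction of scalar-tensor theories \cite{MK,BN}. These conditions are designed to leave one degree of freedom per variable. That any further degree of freedom must be a ghost is known only for particular constraint structures, and it is not obvious, because the constraints can fix every momentum that appeared linearly while extra modes remain. Ref.~\cite{MSY3} exhibited the resulting ``hidden ghosts'' in a quadratic model. For general Lagrangians, section 3.1 of ref.~\cite{MSYN} explicitly assumes that the extra modes are ghosts. The closest general no-go result we know is that of Aoki and Motohashi \cite{AM}, for non-degenerate first order Lagrangians with multiplier constraints, and it again requires that the phase space is not reduced. Reviews can be found in \cite{GN,Smilga}.

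In this paper we settle the question for every constraint structure that obeys the usual regularity conditions of Dirac's algorithm. Let $n$ variables appear with time derivatives, let any number of others appear without, and let $d$ degrees of freedom remain once all constraints are imposed. We prove that
\begin{quote}
\emph{at every regular static solution the energy decreases in at least $d-n$ independent directions, and increases in at least $d-n$.}
\end{quote}
A vacuum of minimal energy therefore needs $d\le n$. We also give an exact formula for the number of negative directions, and we show that the quadratic Hamiltonian is linear in at least $d-n$ canonical momenta. For one variable we obtain more: the exact reduced Hamiltonian has Ostrogradski's form with $d$ in place of the original order, whether or not there is a static solution. The failure in eq.~(\ref{toy}) was thus unavoidable.

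Several of our tools are borrowed. Comparing the signature of a Hermitian matrix polynomial at two frequencies is standard in the theory of sign characteristics \cite{GLR,MNTX} and of Krein signatures \cite{KM}. Our counting formula is a version of such counts, and for one variable it reflects the alternating signs found by Pais and Uhlenbeck \cite{PU}. Our elimination of constraints is a linear form of the procedure of Faddeev and Jackiw \cite{FJ}. To our knowledge the new results are the bound $d-n$ for arbitrary constrained theories, including those with gauge symmetries and zero modes, the general construction of the linear momenta, and the nonlinear normal form.

Section \ref{sect:setup} sets up the constraint algorithm. Section \ref{sect:one} treats one variable and section \ref{sect:general} any number. Section \ref{sect:bound} describes the stable theories at the bound and gives an application to gravity, and section \ref{sect:summary} summarizes. The appendix shows by examples that regularity cannot be dropped, and that ``no vacuum'' cannot in general be replaced by ``unbounded energy''.

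\section{The constraint algorithm for a general higher derivative theory}\label{sect:setup}

\subsection{The reduced phase space}

We consider any smooth Lagrangian without explicit time dependence,
\begin{equation}
L(q,\dot q,\dots,q^{(N)},\lambda),\qquad q\in\mathbb R^n,\quad \lambda\in\mathbb R^M .\label{L}
\end{equation}
No non-degeneracy is assumed. Some components of $q$ may enter with fewer than $N$ derivatives, and the $\lambda$ may be Lagrange multipliers or may enter nonlinearly. Put $Q_k=q^{(k-1)}$ for $k=1,\dots,N+1$ and enforce $\dot Q_k=Q_{k+1}$ with multipliers $P_1,\dots,P_N$. The Lagrangian becomes $\sum_{k=1}^NP_k\cdot\dot Q_k-H$, where
\begin{equation}
H=\sum_{k=1}^NP_k\cdot Q_{k+1}-L(Q_1,\dots,Q_{N+1},\lambda).\label{H}
\end{equation}
Collect all the variables in a vector $z=(Q,P,\lambda)$ of a space $Z$, and define a constant antisymmetric matrix $J$ by
\begin{equation}
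\Omega=\sum_{k=1}^NdP_k\wedge dQ_k,\qquad \Omega(v,w)=v^TJw .
\end{equation}
The Euler-Lagrange equations are equivalent to
\begin{equation}
J\dot z=\nabla H(z).\label{eom}
\end{equation}
On solutions the $P_k$ are Ostrogradski's momenta and $H$ is the energy.

Since $J$ is singular, eq.~(\ref{eom}) implies constraints. Dirac's consistency relations, in the geometric form of \cite{GNH}, generate the surfaces
\begin{equation}
C_0=Z,\qquad C_{j+1}=\{z\in C_j:\ \nabla H(z)\in J\,T_zC_j\}.
\end{equation}
If the vectors $v_\alpha(z)$ form a basis of the annihilator of $J\,T_zC_j$, the new constraints are $\Phi_\alpha=v_\alpha^T\nabla H\approx0$. The process ends on a final surface $C$. If it bifurcates, we take one branch at a time.

The null directions of $\Omega$ on $C$ are the gauge directions generated by first class constraints, and $H$ is constant along them. Dividing them out locally gives the reduced phase space and the reduced Hamiltonian $H_R$. The number $d$ of degrees of freedom is defined by $2d=\mathrm{rank}\,\Omega|_C$. If all constraints are second class, $C$ itself is the reduced phase space.

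A \emph{static solution} is a point with $\nabla H=0$. In the second class case every critical point of $H_R$ is static. Indeed the Hamiltonian vector field $X$ vanishes there, and $\nabla H=JX$.

\subsection{Regular constraints}

We call $C$, or an open part of it, \emph{regular} if the following two conditions hold.
\begin{itemize}
\item[(R1)] It is a submanifold with $\nabla H\in J\,TC$, on which the map $J|_{TC}$ and the form $\Omega|_C$ have constant rank.
\item[(R2)] Along any solution in it, and on any time interval, every solution of the linearized equation
\begin{equation}
J\,\delta\dot z=H''(z(t))\,\delta z\label{lin}
\end{equation}
is tangent to $C$.
\end{itemize}
Condition (R2) says that the linearized theory has no spurious modes. It follows from the standard assumptions of Dirac's algorithm \cite{HT}: each $C_j$ is a submanifold, $J\,TC_j$ has constant dimension, and $TC_{j+1}$ is the common kernel of the $d\Phi_\alpha$ in $TC_j$.\footnote{Statements of this kind are familiar for differential-algebraic equations \cite{Reich}.}

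To see this, suppose that $\delta z(t)$ is tangent to $C_j$. Choose curves $z(t,\epsilon)$ in $C_j$ with $z(t,0)=z(t)$ and $\partial_\epsilon z|_{\epsilon=0}=\delta z$. Since $v_\alpha^TJ\partial_tz=0$ identically,
\begin{equation}
\Phi_\alpha(z(t,\epsilon))=v_\alpha^T\,(\nabla H-J\partial_tz).
\end{equation}
At $\epsilon=0$ the bracket vanishes by eq.~(\ref{eom}), and its $\epsilon$ derivative vanishes by eq.~(\ref{lin}). Hence $d\Phi_\alpha(\delta z)=0$, so $\delta z$ is tangent to $C_{j+1}$, and (R2) follows by induction. In particular, all quadratic Lagrangians are regular, and so are the theories with $2M$ second class constraints treated in \cite{CFLT}.

By (R1), the tangent solution $X$ of $JX=\nabla H$ with least Euclidean norm is a smooth vector field on $C$. It vanishes at static solutions. Its flow carries every tangent vector of $C$ along a solution of eq.~(\ref{lin}). Together with (R2) this gives the fact we shall use:
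\begin{quote}
$(*)$\quad \emph{Along an integral curve of $X$, the values at time $t$ of the linearized solutions fill out exactly $T_{z(t)}C$.}
\end{quote}

\section{Constraints do not cure a single variable unless the phase space is reduced to two dimensions}\label{sect:one}

We begin with the setting of \cite{CFLT}, namely $n=1$, but we allow any number of constraints of either class. Note that $d\le N$, because $\Omega$ has rank $2N$.

\begin{theorem}\label{thm:one}
Let $n=1$ and let $C$ be regular, with $d\ge1$ degrees of freedom. Near each point of an open dense subset of $C$, the functions $Q_k=q^{(k-1)}$, $k=1,\dots,d$, can be completed to canonical coordinates $(Q_k,p_k)$ of the reduced phase space. In these coordinates
\begin{equation}
H_R=p_1Q_2+\dots+p_{d-1}Q_d+h(Q_1,\dots,Q_d,p_d).\label{normal}
\end{equation}
\end{theorem}

The result of \cite{CFLT} corresponds to $d=N$. The proof occupies the next two subsections. Its aim is to show that $Q_1,\dots,Q_d$ commute under the Dirac bracket.

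\subsection{The linearized theory along a solution}

Fix an integral curve of $X$ on an arbitrarily short interval $I$. The perturbation $\xi=(\delta q,\delta\lambda)$ has a quadratic Lagrangian $L_2$ with time dependent coefficients. Its equation of motion is $\mathcal K\xi=0$, where $\mathcal K$ is a formally self-adjoint differential operator.

For any $\xi$, on shell or not, define $\delta z$ by $\delta Q_k=\delta q^{(k-1)}$ and by Ostrogradski's formulas for the momenta of $L_2$. Then $J\delta\dot z-H''\delta z$ has only $Q_1$ and $\lambda$ components, and these equal $\mathcal K\xi$. This gives Green's identity,
\begin{equation}
\frac{d}{dt}\Omega(\delta z_1,\delta z_2)=\xi_1\cdot\mathcal K\xi_2-\xi_2\cdot\mathcal K\xi_1 .
\end{equation}
For two solutions it follows that
\begin{equation}
\Omega(\delta z_1,\delta z_2)=\int_Idt\ \xi_1\cdot\mathcal K\tilde\xi_2 ,\label{green}
\end{equation}
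where $\tilde\xi_2$ is any function that vanishes near the beginning of $I$ and equals $\xi_2$ near the end. So the form $\Omega$ on solutions depends only on $\mathcal K$. It is unchanged by adding a total derivative to $L_2$. It is also unchanged by a substitution $\xi=U\eta$, $\mathcal K\to U^\dagger\mathcal KU$, in which $U$ and $U^{-1}$ are differential operators. By $(*)$ its rank is $2d$, on $I$ and on every subinterval.

We now simplify $L_2$ by substitutions that do not touch $\delta q$. Shrinking $I$ finitely many times, we may assume that $\partial^2L/\partial\lambda^2$ has constant rank, and that each operator we meet is either zero or has a nowhere vanishing leading coefficient.

First, we complete the square in the directions where $\partial^2L/\partial\lambda^2$ is non-degenerate. The shifted variables decouple and vanish on shell, so we drop them. The remaining auxiliary variables $\mu_a$ enter linearly,
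\begin{equation}
L_2=L_2^{(0)}(t,\delta q,\dots,\delta q^{(N)})+\sum_a\mu_aB_a\delta q ,
\end{equation}
with scalar differential operators $B_a$.

Second, we apply Euclid's algorithm. If $B_1$ and $B_2$ are both nonzero and $B_2$ has no higher order than $B_1$, write $B_1=GB_2+R$ with $R$ of lower order than $B_2$. Up to a total derivative,
\begin{equation}
\mu_1B_1\delta q+\mu_2B_2\delta q=\mu_1R\,\delta q+(\mu_2+G^\dagger\mu_1)B_2\delta q .
\end{equation}
Take $\mu_2+G^\dagger\mu_1$ as a new variable and repeat, until at most one $B_a$ is nonzero. The other multipliers are then absent from $\mathcal K$ and do not contribute to eq.~(\ref{green}). Two cases remain.

\paragraph{No multiplier is left.} Then $\mathcal K$ is a scalar operator, which is nonzero because $d\ge1$. A real self-adjoint operator has even order $2r$, and by subtracting leading terms successively it can be written as
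\begin{equation}
\mathcal K=\sum_{k=0}^r(-\partial_t)^ka_k(t)\,\partial_t^k,\qquad a_r\ne0 .\label{caseA}
\end{equation}

\paragraph{One multiplier is left.} Then the equations are
\begin{equation}
B\,\delta q=0,\qquad B^\dagger\mu=-A\,\delta q ,\label{caseB}
\end{equation}
where $A$ is the operator belonging to $L_2^{(0)}$ and $B$ has some order $r\ge0$.

\bigskip
In both cases the solution space has dimension $2r$. In both cases we can solve $\mathcal K\tilde\xi=f$ for any compactly supported $f$, with $\tilde\xi$ vanishing at early times, and at late times $\tilde\xi$ agrees with a homogeneous solution. By eq.~(\ref{green}), a solution $\xi_1$ in the kernel of $\Omega$ obeys $\int\xi_1\cdot f\,dt=0$ for all $f$, and so vanishes. The rank of $\Omega$ is therefore $2r$, and $r=d$.

\subsection{The reduced Hamiltonian}

Take two solutions for which $\delta q,\dots,\delta q^{(d-1)}$ all vanish at some time $t\in I$. We claim that their $\Omega$ product is zero.

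In the first case, $\mathcal K$ is the operator of the Lagrangian $\frac12\sum_{k\le d}a_k(\delta q^{(k)})^2$. So $\Omega$ is the Ostrogradski form of that Lagrangian, and each of its terms contains one of the vanishing derivatives. In the second case $B$ has order $d$, so eq.~(\ref{caseB}) gives $\delta q\equiv0$ for both solutions. Then every $\delta Q_k$ vanishes and the claim is immediate.

By $(*)$, we have shown that $\Omega$ vanishes on the subspace
\begin{equation}
\Lambda=\{v\in T_{z(t)}C:\ dQ_1(v)=\dots=dQ_d(v)=0\},
\end{equation}
whose codimension is at most $d$. Now a subspace on which a two-form of rank $2d$ vanishes has codimension at least $d$. If equality holds, the subspace contains the kernel of the form and is Lagrangian modulo that kernel. Hence at $z(t)$ the differentials $dQ_1,\dots,dQ_d$ are independent, they annihilate the gauge directions, and their brackets vanish.

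The curve was arbitrary and the initial interval was as short as we pleased, so such points are dense in $C$. Independence is an open condition, and the other two properties extend to all of $C$ by continuity. Thus $Q_1,\dots,Q_d$ are gauge invariant and
\begin{equation}
\{Q_j,Q_k\}=0,\qquad 1\le j,k\le d .\label{commute}
\end{equation}
Independent commuting functions can be completed locally to canonical coordinates. Hamilton's equations then give $\partial H_R/\partial p_k=\dot Q_k=Q_{k+1}$ for $k<d$. Integrating yields eq.~(\ref{normal}) and proves theorem \ref{thm:one}.

\subsection{Absence of a vacuum}

Eq.~(\ref{commute}) has consequences even at points where regularity fails.

\begin{corollary}\label{cor:one}
Let $n=1$, and let a branch $C$ be a symplectic manifold of dimension $2d\ge4$ whose regular part is dense. Then $H_R$ has no strict local minimum or maximum anywhere on $C$. If the flow generated by $q$ is complete, $H_R$ takes all real values.
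\end{corollary}

By continuity, $\{q,H_R\}=Q_2$ and $\{q,Q_2\}=0$ hold on all of $C$. Along the flow generated by $q$, the function $Q_2$ is therefore constant, and $H_R$ changes at the constant rate $\pm Q_2$. Also $Q_2\ne0$ on a dense set, since $dQ_2\ne0$ on an open dense set. This proves the last statement.

Now suppose that $z_0$ is a strict local minimum. Choose a small closed ball around it, and $\epsilon>0$, such that $H_R>H_R(z_0)+\epsilon$ on the boundary. Choose a point inside with $H_R<H_R(z_0)+\epsilon$ and $Q_2\ne0$, and follow the flow in the direction of decreasing energy. The orbit cannot reach the boundary, so it continues forever. Then $H_R\to-\infty$ on a compact set, which is impossible. Maxima are excluded in the same way.

In the case treated in \cite{CFLT} this flow is the translation of $P_1$, which is complete.

\section{$N$-th order theory with $n$ variables and $M$ auxiliary variables}\label{sect:general}

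With several variables, redefinitions such as $q_1\to q_1+\ddot q_2$ are invertible, and the derivatives of $q$ no longer provide distinguished canonical coordinates. We therefore count something invariant: the positive and negative directions of the energy at a static solution $z_0$.

Write the quadratic Lagrangian there as $L_2=\frac12\sum_{j,k}\xi^{(j)T}L_{jk}\,\xi^{(k)}$, with $\xi=(\delta q,\delta\lambda)$ and $L_{jk}^T=L_{kj}$. The kinetic matrix
\begin{equation}
K(\omega)=\sum_{j,k}(-i\omega)^j(i\omega)^kL_{jk}
\end{equation}
is Hermitian for real $\omega$. For a unit oscillator $K=\omega^2-1$. We write $\nu_+$ and $\nu_-$ for the numbers of positive and negative eigenvalues. These numbers are constant for $K(\omega)$ at large $\omega$, as the proof will show, and we denote their values there by $\nu_\pm(K(\infty))$.

Two further non-negative integers sharpen the bound.
\begin{itemize}
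\item $g$ is the dimension of the projection of $\ker K(\omega)$ onto the $q$ components at large $\omega$. It counts the gauge symmetries of $L_2$ that act on $q$.
\item $m$ is the rank of $\partial^2L/\partial q\,\partial\lambda$ at $z_0$, restricted to the kernel of $\partial^2L/\partial\lambda^2$. It counts the multiplier constraints that restrict constant displacements of $q$.
\end{itemize}

\begin{theorem}\label{thm:main}
Let $z_0$ be a static solution of the theory (\ref{L}), lying on a regular part of $C$ with $d$ degrees of freedom. Let $S_R$ be the Hessian of $H_R$ at $z_0$. Then
\begin{equation}
\nu_\mp(S_R)=d+\nu_\pm(K(0))-\nu_\pm(K(\infty)).\label{index}
\end{equation}
Moreover, if $\kappa\equiv d-n+g+m$ is positive, there are canonical coordinates in which the quadratic part of $H_R$ is
\begin{equation}
H_R^{(2)}=p_1\ell_1+\dots+p_\kappa\ell_\kappa+h .\label{linear}
\end{equation}
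Here the $\ell_a$ are linearly independent linear forms, and neither they nor $h$ involve $p_1,\dots,p_\kappa$. In all cases
\begin{equation}
\nu_\pm(S_R)\ \ge\ d-n+g+m\ \ge\ d-n .\label{bound}
\end{equation}
\end{theorem}

The proof is given in the next three subsections.

\subsection{From the kinetic matrix to the Hamiltonian}

Let $S=H''(z_0)$, and let $V$ be the space of initial values of solutions of $J\dot z=Sz$, where $z$ now denotes the perturbation. By $(*)$ we have $V=T_{z_0}C$. Because $\nabla H(z_0)=0$, the Hessian of $H|_C$ is simply the restriction of $S$ to $V$. Hence $S_R$ is the form induced by $S$ on $V$ modulo the kernel of $\Omega|_V$, and the problem is one of linear algebra.

As before, we complete the square in the auxiliary directions where $\partial^2L/\partial\lambda^2$ is non-degenerate, and drop the shifted variables. This leaves $S_R$, $d$, $g$ and $m$ unchanged. It removes a constant invertible block from $K$, by a congruence, and that block cancels in eq.~(\ref{index}). We may therefore assume that
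\begin{equation}
K(\omega)=\begin{pmatrix}A(\omega)&B(\omega)^\dagger\\ B(\omega)&0\end{pmatrix},\qquad m=\mathrm{rank}\,B(0).\label{block}
\end{equation}
At large $\omega$, the $\lambda$ directions together with $\ker K$ span a subspace of dimension $M+g$ on which the form $K$ vanishes. A definite subspace meets it only at zero, so
\begin{equation}
\nu_\pm(K(\infty))\le n-g .\label{Kinf}
\end{equation}

Next consider the Hermitian matrix $T(\omega)=S-i\omega J$. From eq.~(\ref{H}), for complex $z$,
\begin{equation}
z^\dagger T(\omega)z=2\,\mathrm{Re}\sum_{k=1}^N\bar P_k\cdot y_k-\hat L(Q,\lambda),\qquad y_k\equiv Q_{k+1}-i\omega Q_k ,
\end{equation}
where $\hat L$ is the Hermitian extension of $2L_2$. Use $\xi=(Q_1,\lambda)$, the $y_k$ and the $P_k$ as coordinates. At $y=0$ we have $\hat L=\xi^\dagger K(\omega)\xi$. Every other term of $\hat L$ contains some $y_k$ and can be absorbed by a shift $P_k\to P'_k$. The form becomes $2\,\mathrm{Re}\sum_k\bar P'_k\cdot y_k-\xi^\dagger K\xi$, and so for every real $\omega$
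\begin{equation}
\nu_\mp(T(\omega))=nN+\nu_\pm(K(\omega)).\label{TK}
\end{equation}
These changes of variable have unit determinant, so also $\det T=\pm\det K$.

\subsection{Solving the constraints one at a time}

Regard $J$ and $S$ as bilinear forms on $Z$. If $J$ is singular, choose a real $e\ne0$ with $Je=0$, and put $e^\perp=\{z:e^TSz=0\}$. Multiplying $J\dot z=Sz$ by $e^T$ shows that every solution lies in $e^\perp$. We pass to a smaller space $Z'$ according to three cases:
\begin{itemize}
\item[(a)] if $Se=0$, let $Z'=Z/\mathbb Re$;
\item[(b)] if $e^TSe\ne0$, let $Z'=e^\perp$;
\item[(c)] if $Se\ne0$ but $e^TSe=0$, let $Z'=e^\perp/\mathbb Re$.
\end{itemize}
These are the cases of a gauge variable, a solvable auxiliary variable and a Lagrange multiplier.

In each case both forms descend to $Z'$, and solutions map to solutions. Every solution in $Z'$ arises in this way. In case (a) any lift is a solution. In case (b) the covector $J\dot z-Sz$ vanishes on $e^\perp$ and on $e$, and hence is zero. In case (c), for a lift $z(t)\in e^\perp$, the covector $J\dot z-Sz$ vanishes on $e^\perp$. It therefore equals $\alpha(t)Se$ for some function $\alpha$, and $z+\alpha e$ is a solution. So $V$ maps onto $V'$ preserving both forms, and the reduced phase space and $S_R$ are unchanged.

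The vector $T(\omega)e=Se$ does not depend on $\omega$, and so neither does the effect of a step on the signature of $T$. Step (a) removes a zero eigenvalue. Step (b) splits off a line, and lowers $\nu_+$ or $\nu_-$ by one according to the sign of $e^TSe$. Step (c) splits off a hyperbolic plane, and lowers both by one.

The order of the steps matters for the second part of the theorem. We apply (a) and (c) for as long as $\ker J$ contains a nonzero vector with $e^TSe=0$. Let $c$ be the number of steps of type (c). When no such vector remains, $S$ is definite on $\ker J$, of dimension $b\ge0$ say. Then $b$ steps of type (b), all of the same sign, make $J$ invertible. What is left is the reduced linear theory, of dimension $2d$, with $T_R=S_R-i\omega J_R$. For all real $\omega$,
\begin{equation}
\nu_\pm(T(\omega))=\nu_\pm(T_R(\omega))+c+b_\pm ,\label{steps}
\end{equation}
where one of $b_\pm$ equals $b$ and the other is zero.

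Since $J_R$ is real, antisymmetric and invertible, $iJ_R$ has $d$ eigenvalues of each sign. So $\nu_\pm(T_R(\omega))=d$ at large $\omega$, while $T_R(0)=S_R$. Subtracting eq.~(\ref{steps}) at large $\omega$ from its value at $\omega=0$, and using eq.~(\ref{TK}), gives eq.~(\ref{index}). Evaluating eq.~(\ref{steps}) at large $\omega$, and using eqs.~(\ref{Kinf}) and (\ref{TK}), gives
\begin{equation}
d+c+b\ \le\ nN+n-g .\label{budget}
\end{equation}

If $\det K\not\equiv0$, step (a) never occurs. Steps (b) and (c) multiply $\det T$ by nonzero constants, so in that case
\begin{equation}
2d=\deg\det K(\omega).\label{deg}
\end{equation}

\subsection{The linear momenta}

Let $W\subset Z$ be the subspace $Q=0$, spanned by the $P$ and $\lambda$ directions. Both $J$ and $S$ vanish on $W$ as bilinear forms. The space of covectors $SW$ contains the $nN$ components of $Q_2,\dots,Q_{N+1}$, and modulo these it is spanned by the components of $B(0)Q_1$. Thus
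\begin{equation}
\dim SW=nN+m .
\end{equation}

At each step, replace $W$ by the image $W'$ of $W\cap e^\perp$ in $Z'$. Both forms still vanish on $W'$. We claim that $\dim SW$ is unchanged in step (a) and drops by at most one in steps (b) and (c).

To see this, note that $\dim SW$ is the dimension of the image $\bar W$ of $W$ in $\bar Z=Z/\ker S$, where $S$ is non-degenerate. Step (a) does not affect $\bar Z$. Step (b) intersects $\bar W$ with the hyperplane $\bar e^\perp$. Step (c) intersects it with $\bar e^\perp$ and then divides by $\bar e$. If $\bar e\in\bar W$, then $\bar W\subset\bar e^\perp$ and the intersection costs nothing. If $\bar e\notin\bar W$, the quotient costs nothing. This proves the claim.

At the end we have a subspace $W_R$ of the reduced phase space on which both forms vanish. By eq.~(\ref{budget}),
\begin{equation}
\dim S_RW_R\ \ge\ nN+m-c-b\ \ge\ d-n+g+m=\kappa .
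\end{equation}
Choose $w_1,\dots,w_\kappa\in W_R$ such that the covectors $\ell_a=S_Rw_a$ are independent. Since $\Omega(w_a,w_{a'})=0$, these vectors extend to a symplectic basis. Let $p_a$ be the coordinate along $w_a$. Since $\ell_a(w_{a'})=0$, the quadratic Hamiltonian takes the form (\ref{linear}).

Finally, choose vectors $u_a$ with $\ell_a(u_{a'})=\delta_{aa'}$. On the span of the $w_a$ and the $u_a$, the form $S_R$ has the matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, which has $\kappa$ eigenvalues of each sign. This gives eq.~(\ref{bound}) and completes the proof of theorem \ref{thm:main}.

\subsection{Every extra degree of freedom destroys the vacuum}

A critical point with an indefinite Hessian is a saddle of the full nonlinear function. We have therefore shown the following.

\begin{corollary}\label{cor:main}
In a regular theory with $d>n$, every static solution is a saddle point of $H_R$. If the constraints are second class, $H_R$ has no local minimum or maximum at all. If $L$ is quadratic, $H_R$ is unbounded above and below, whatever the class of the constraints.
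\end{corollary}

For $n=1$ and $d=N$, eq.~(\ref{linear}) reproduces the $N-1$ linear momenta of \cite{CFLT}. For $d=n$ and $m\ge1$, eq.~(\ref{bound}) gives the saddle points found by Aoki and Motohashi \cite{AM}, now at any derivative order and without a non-degeneracy assumption.

For the general theories of \cite{MSYN}, corollary \ref{cor:main} shows that the extra modes assumed there to be ghosts do exclude a regular vacuum. Eq.~(\ref{linear}) exposes them as linear terms in the quadratic Hamiltonian. Any degeneracy condition whose failure leaves $d>n$ is therefore necessary.

\section{Exorcising the ghost: theories at the bound}\label{sect:bound}

\subsection{Examples, and sharpness of the bound}

Eqs.~(\ref{index}) and (\ref{deg}) decide the sign of the energy without running the constraint algorithm. Consider a model in the class of \cite{MSY3},
\begin{equation}
L=\frac12\big(\dot x+\phi^{(3)}\big)^2+\frac\alpha2\ddot\phi^2+\frac\beta2\dot\phi^2-\frac12(x^2+\phi^2).\label{example}
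\end{equation}
Here $n=2$, $K(0)$ is negative definite, $K_{xx}=\omega^2-1$, and
\begin{equation}
\det K=(\alpha-1)\omega^6+(\beta-\alpha)\omega^4-(1+\beta)\omega^2+1 .
\end{equation}
A non-degenerate theory of the same orders would have $d=4$. For $\alpha\ne1$ the phase space is reduced to $d=3$, which is not enough: the energy has one negative direction for $\alpha>1$ and two for $\alpha<1$. For $\alpha=1$ and $\beta\neq1$ we reach $d=2$. The energy is then positive for $\beta>1$ and has one negative direction for $\beta<1$. So $d\le n$ is necessary but not sufficient, and eq.~(\ref{index}) supplies the remaining condition.

The bound $d-n$ cannot be raised for any $d\ge n$. With $r=d-n+1$, the Lagrangian
\begin{equation}
L=\frac12\big(q_1^{(r)}\big)^2+\frac12\sum_{i=2}^n\dot q_i^2-\frac12\sum_{i=1}^nq_i^2
\end{equation}
has $d$ degrees of freedom, $K(0)<0$ and $K(\infty)>0$. Hence $\nu_-(S_R)=d-n$ exactly. Moreover, a stable theory with $d=n$ can be reached from any order $N$, since $\frac12\sum_i[(q_i^{(N)}-\lambda_i)^2+\dot q_i^2-q_i^2]$ describes $n$ oscillators.

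\subsection{General form of a stable quadratic theory with $d=n$}

At $\alpha=1$, the substitution $x\to x-\ddot\phi$ removes all higher derivatives from eq.~(\ref{example}). For stable theories at the bound this is a general phenomenon.\footnote{An equivalent first order Lagrangian on the reduced phase space was constructed in \cite{MSY3}. The redefinition below holds off shell. For Lagrangians with second derivatives see \cite{CKR}.}

\begin{proposition}
Let $L$ be quadratic, with $\det K\not\equiv0$, $d=n$ and positive definite $H_R$. Then the auxiliary variables can be eliminated algebraically. An invertible linear redefinition of $q$, involving finitely many derivatives, then brings $L$ to the form
\begin{equation}
\frac12\dot x^T\Gamma\dot x+x^TG\dot x-\frac12x^T\Pi x,\qquad \Gamma>0,\quad \Pi>0,\label{ordinary}
\end{equation}
up to a total derivative.
\end{proposition}

To prove this, bring $K$ to the form (\ref{block}). Eqs.~(\ref{index}) and (\ref{Kinf}), with $\nu_-(S_R)=0$, give $\nu_+(K(\infty))=n$ and $\nu_+(K(0))=0$. Adding the two equations (\ref{index}) shows that $K(0)$ has the same rank as $K(\infty)$, which is full. So $K(0)$ is negative definite, and the zero block in eq.~(\ref{block}) is absent. Hence $K$ is an $n\times n$ matrix, negative definite at $\omega=0$ and positive definite at large $\omega$. Invertible redefinitions preserve both properties.

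We now use the diagonal reduction known from spectral factorization \cite{Callier}. Each $K_{jj}$ is an even polynomial which changes sign, so its degree $2N_j$ is at least two. Positivity at large $\omega$ gives $\deg K_{jk}\le N_j+N_k$. The limit
\begin{equation}
\Gamma_{jk}=\lim_{\omega\to\infty}\frac{K_{jk}(\omega)}{(-i\omega)^{N_j}(i\omega)^{N_k}}
\end{equation}
is then a real positive semidefinite matrix.

Suppose that $\Gamma v=0$ for a real $v\ne0$. Among the indices with $v_j\ne0$, choose one with the largest $N_j$. Replace the basis vector $e_j$ by $\sum_kv_k(i\omega)^{N_j-N_k}e_k$. This polynomial change of basis has the constant determinant $v_j$, so it is an invertible redefinition. It lowers $N_j$, because $v^T\Gamma v=0$, and it leaves the other $N_k$ unchanged.

After finitely many such changes $\Gamma>0$. Eq.~(\ref{deg}) then gives $\sum_jN_j=d=n$, so every $N_j$ equals one. This is eq.~(\ref{ordinary}), with $\Pi=-K(0)$.

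\subsection{Higher derivative gravity with constraints}

A translation invariant quadratic field theory splits into mechanical systems, one for each pair of spatial momenta $\pm\mathbf k$. Taking real and imaginary parts of the modes doubles both $n$ and $d$. Theorem \ref{thm:main} therefore applies at each $\mathbf k\ne0$. Here $n$ counts the field components that carry time derivatives, and spatial derivatives are unrestricted. With rotation invariance the theorem applies separately to each absolute value of the helicity.

The metric has two components of helicity $\pm2$. Consider a metric theory about flat space, of any finite derivative order, and add any number of fields of any spin that carry no time derivatives. If the action is translation and rotation invariant and the energy of linear perturbations is non-negative, at most two helicity $\pm2$ modes can propagate. Gravity with a Weyl-squared term has four \cite{Stelle}. Any stabilization by such constraints must therefore remove two of them, even if it breaks Lorentz invariance as the construction of \cite{ChenLim} does.

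\section{Summary}\label{sect:summary}

We have shown that a regular higher derivative theory of $n$ variables can have a vacuum of minimal energy only if its constraints leave at most $n$ degrees of freedom. Neither the derivative order nor the number of auxiliary variables affects this bound. Each degree of freedom beyond it adds one to the guaranteed number of negative directions of the energy, and eq.~(\ref{index}) gives the exact number. For one variable, the reduced Hamiltonian keeps Ostrogradski's form until only a single canonical pair is left.

These results concern the energy, and we do not claim that trajectories run away; systems with ghosts can have bounded motion \cite{DMV,Smilga}. In the presence of first class constraints, theorem \ref{thm:main} speaks only of static solutions, so it does not apply to a time dependent solution of a reparametrization invariant theory. Vacua at which regularity fails are covered only to the extent of corollary \ref{cor:one}.

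\appendix
\section{Two examples which mark the limits of the theorems}

\subsection{A positive Hamiltonian with an extra degree of freedom}

A bounded Hamiltonian may have its infimum at the edge of phase space, as noted in \cite{AM}. This can happen with $d>n$. Let
\begin{equation}
L=\frac12\ddot q^2-\frac12q^2+\lambda_1\big(e^{\lambda_2}-E\big),\qquad E=\frac12\ddot q^2-\dot q\,q^{(3)}+\frac12q^2 ,
\end{equation}
where $E$ is the energy belonging to the first two terms. The equations of motion are $\lambda_1=0$, $e^{\lambda_2}=E$ and $q^{(4)}=q$. The reduced phase space is the open region $E>0$ of the four dimensional phase space of the fourth order theory, and $H_R=E$.

The linearized equations set $\delta\lambda_1=0$, determine $\delta\lambda_2$ and give $\delta q^{(4)}=\delta q$, so the theory is regular. Its solutions exist for all time, it has $d=2>n=1$, and its Hamiltonian is positive. In agreement with corollary \ref{cor:main}, the infimum is not attained. Thus the absence of a vacuum cannot be strengthened to unboundedness without a further hypothesis, such as the completeness assumed in corollary \ref{cor:one}.

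\subsection{An irregular constraint}

Let $L_0$ be the sixth order Pais-Uhlenbeck Lagrangian with $K_0=(\omega^2-1)(\omega^2-4)(\omega^2-9)$, and take
\begin{equation}
L=L_0+\frac13\lambda^3+\lambda F^2,\qquad F=(\partial_t^2+1)(\partial_t^2+9)\,q .
\end{equation}
Varying $\lambda$ gives $\lambda^2+F^2=0$, so $\lambda=F=0$. The added terms then contribute neither to the equation for $q$ nor to the momenta. The solutions are the modes of $L_0$ with frequencies $1$ and $3$.

A mode of amplitude $a$ has energy $\frac14a^2\omega K_0'(\omega)$, which is positive at both of these frequencies. So $d=2>n=1$, and $q=0$ is a strict minimum of the energy. However, the added terms are cubic and drop out of the linearized equations. Those equations still contain the negative energy mode of frequency $2$, which violates (R2). That condition therefore cannot be omitted from either theorem.

\end{document}
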